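\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\su}{{\mathfrak{su}}(2)}
\newcommand{\slc}{{\mathfrak{sl}}(2,\C)}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ul}{\underline}

\begin{document}

\title{\bf A short proof of Xu's theorem on\\ hyper-Lie Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xu constructed a family of Poisson structures on an open subset of $\su^3$ whose common leaves are hyperk\"ahler, and obtained the adjoint orbits of $\slc$ from those leaves on which Nahm's flow converges. We give a short, self-contained proof of this theorem, based on two algebraic formulas. The first writes the Poisson tensors in terms of four vector fields. It displays the leaves and their quaternionic structure, and the Jacobi identity is then inherited from $\slc$. The second inverts the projection onto an adjoint orbit, for the semisimple and nilpotent orbits at once.
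\end{abstract}

\section{Introduction}

A hyperk\"ahler metric can be recovered from its three K\"ahler forms, so one may hope to construct such metrics by the methods of symplectic geometry. A model is the dual of a Lie algebra, where a single Poisson tensor accounts for the symplectic forms of all the coadjoint orbits. Kronheimer proved by gauge theory that the regular semisimple and the nilpotent orbits of a complex semisimple Lie algebra are hyperk\"ahler \cite{K1,K2}. Xu \cite{Xu} proposed that these orbits should likewise be the leaves of one finite-dimensional object, a \emph{hyper-Lie Poisson structure}. His main theorem constructs this object for $\g=\su$ and relates its leaves to the orbits of $\slc$.

Xu's proof has two stages. He first derives, for a general Lie algebra, differential equations expressing the Jacobi identity and a linear system expressing the compatibility of the Poisson tensors, and he verifies both for $\su$. He then analyses the convergence of Nahm's flow, and identifies the resulting manifolds with regular orbits by an argument involving orbit closures, properness and covering spaces. The nilpotent orbit is treated separately.

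The closest later work is that of Ni and Qi \cite{NQ}. Taking Xu's theorem as their starting point, they describe the leaves as level sets, show that four explicit vector fields form an orthogonal quaternionic basis on each leaf, and compare the metrics with Kronheimer's. The metrics themselves are older than the Poisson structures: they are those of Belinskii, Gibbons, Page and Pope \cite{BGPP,Gi}. The idea of describing a hyperk\"ahler four-manifold by four vector fields goes back to Ashtekar, Jacobson and Smolin \cite{AJS}.

Our approach reverses the order of these arguments. Before knowing that Xu's bivector field $\pi$ is Poisson, we observe that
\[
\Phi\,\pi=V_0\wedge V_1+V_2\wedge V_3 ,
\]
where $\Phi$ is the determinant on $\g^3$ and the $V_\mu$ are, up to sign, the vector fields used in \cite{NQ}. The common foliation, the dependence on frames and the quaternion relations can all be read off from this identity. Moreover, the projection $(a,b,c)\mapsto a+\ii b$ maps each leaf locally diffeomorphically to an adjoint orbit. Closedness of the forms and integrability of the complex structures are thus pulled back from the orbit, and the function $A$ that defines $\pi$ is never differentiated. For the second stage we solve for $c$ in terms of $a$ and $b$. The resulting formula replaces the topological argument, and it also gives nondegeneracy along the critical set.

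The construction, its Casimir functions and the description of the convergent trajectories in Lemma~\ref{lem:S} are due to Xu, and the use of $a+\ii b$ comes from \cite{K1}. Everything we need from these sources is proved below. Xu's criteria for general Lie algebras are bypassed, and we do not reprove them.

Section 2 contains the definitions and the statement of the theorem. Section 3 treats the open set where $\Phi\neq0$, and Section 4 the critical set and the adjoint orbits.

\section{The hyper-Lie Poisson structure of $\su$}

We identify $\g=\su$ with Euclidean $\R^3$, the bracket being the cross product. Let $M$ be the space of linear maps $x:\R^3\to\g$. The group $G=SU(2)$ acts on $M$ through the adjoint action. A \emph{frame} is a positively oriented orthonormal basis $\F=(n_1,n_2,n_3)$ of the source $\R^3$. It identifies $M$ with $\g^3$ by
\[
(a,b,c)=(x_1,x_2,x_3),\qquad x_i=x(n_i).
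\]
The generators of the action are $\hat\xi=([\xi,a],[\xi,b],[\xi,c])$, $\xi\in\g$, and we write $l^i_\xi=\ip{\xi}{x_i}$.

Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. Put $y_i=[x_j,x_k]$ and
\[
\Phi=\det x=\ip{a}{[b,c]},\qquad X=\operatorname{grad}\Phi=(y_1,y_2,y_3).
\]
The equation $\dot x=X$ is Nahm's system. Its stationary points form the set $C$ of maps of rank at most one. The $G$-orbits in $C$ are
\[
\OO_p=\{(p_1u,p_2u,p_3u): u\in\g,\ |u|=1\},\qquad p=\textstyle\sum p_in_i\in\R^3 .
\]
Let $S_p$ be the set of nonzero points whose trajectory converges to a point of $\OO_p$ as $t\to-\infty$. A frame is \emph{standard} for $p$ if in it $p=(r,0,0)$, $r=|p|$.

For $v,w\in\g$ we define bilinear forms on $\g$ by
\[
(v\otimes w)(\xi,\eta)=\ip{v}{\xi}\ip{w}{\eta},\qquad
v\wedge w=v\otimes w-w\otimes v,\qquad
\ul v(\xi,\eta)=\ip{v}{[\xi,\eta]} .
\]
The symbol $\one$ denotes the identity matrix or the inner product. Let $M_o=\{\Phi\ne0\}$, and set
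\[
A=\Phi^{-1}\sum_i y_i\otimes y_i\ \ \text{on }M_o,\qquad
A=|p|\,(\one-u\otimes u)\ \ \text{on }\OO_p .
\]
On $M_o$ this is $\Phi\,(xx^T)^{-1}$. So $A$, like $\Phi$ and $X$, is independent of the frame.

\begin{defi}[Xu]
The bivector field $\pi_\F$ on $M_o\cup C$ is given by the array
\begin{equation}\label{eq:pi}
\pi_\F=\begin{pmatrix}
\ul a&\ul b&\ul c\\
\ul b&-\ul a&A\\
\ul c&-A&-\ul a
\end{pmatrix},
\end{equation}
whose entry in row $\alpha$ and column $\beta$ is the form $(\xi,\eta)\mapsto\{l^\alpha_\xi,l^\beta_\eta\}$. We write $\pi_i$ for the bivector field of the frame $(n_i,n_j,n_k)$, so that $\pi_1=\pi_\F$.
\end{defi}

Extend $\ip{\cdot}{\cdot}$ complex bilinearly to $\g^\C=\slc$, and use its real part to identify $\g^\C$ with its real dual. Two nonzero traceless $2\times2$ matrices are conjugate exactly when their determinants agree. Hence the nonzero adjoint orbits are the complex surfaces
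\[
Z_\kappa=\{\zeta\in\g^\C\setminus\{0\}:\ip{\zeta}{\zeta}=\kappa\},\qquad\kappa\in\C .
\]
They are regular semisimple for $\kappa\ne0$, and $Z_0$ is the nilpotent orbit. They are symplectic leaves of the real Lie-Poisson structure. Let
\[
z=a+\ii b:M\longrightarrow\g^\C .
\]
The functions $l^1_\xi$ and $l^2_\xi$ are the pullbacks by $z$ of the linear functions given by $\xi$ and $-\ii\xi$. So the upper left $2\times2$ block of \eqref{eq:pi} says precisely that
\begin{equation}\label{eq:LP}
dz\ \text{ carries $\pi_\F$ to the Lie-Poisson tensor of $\g^\C$.}
\end{equation}

The inverse $\omega$ of a nondegenerate bivector $\pi$ is defined by $\omega^b=(\pi^\#)^{-1}$, where $\omega^b(v)=\omega(v,\cdot)$ and $\pi^\#(\theta)=\pi(\theta,\cdot)$. Three symplectic forms $\omega_i$ are a \emph{hyperk\"ahler structure} if $\omega_i=g(I_i\cdot,\cdot)$, where $g$ is a definite metric (of either sign, as in \cite{Xu}) and the $I_i$ are complex structures with $I_iI_j=I_k$. In that case
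\begin{equation}\label{eq:g}
g^b=\omega_3^b(\omega_1^b)^{-1}\omega_2^b,\qquad I_i=(\omega_k^b)^{-1}\omega_j^b .
\end{equation}
Also $(\sum\nu_i\omega_i)^{-1}=\sum\nu_i\omega_i^{-1}$ for every unit vector $\nu$, because $(\sum\nu_iI_i)^2=-1$. This last condition is Xu's definition of a hypersymplectic structure.

The following statement collects Theorems 4.1--4.3, 4.7, 5.6--5.8 and 5.12 of \cite{Xu}, with the accompanying propositions.

\begin{thm}[Xu]\label{thm:main}
\begin{enumerate}
\item On $M_o$ the $\pi_\F$ are $G$-invariant Poisson tensors. They depend only on $n_1$, and linearly so, and any two of them have zero Schouten bracket. They have the same symplectic leaves, namely the orbits of $\R\times\g$ acting by $X$ and the $\hat\xi$. The leaves are four-dimensional, and are the components of the level sets of the independent Casimir functions
\begin{equation}\label{eq:cas}
\ip ab,\quad\ip bc,\quad\ip ca,\quad|a|^2-|b|^2,\quad|b|^2-|c|^2 .
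\end{equation}
On each leaf the inverses $\omega_i$ of the $\pi_i$ form a hyperk\"ahler structure. Its metric is independent of the frame, with $g(X,X)=-\Phi$ and $g(\hat\xi,\hat\xi)=-A(\xi,\xi)$.

\item The set $S_0$ is a leaf. For $p\neq0$, $S_p$ is a four-dimensional submanifold of $M$, the union of a leaf and $\OO_p$. The $\pi_\F$ restrict to smooth nondegenerate Poisson tensors on $S_p$, and their inverses $\omega_i$ form a hyperk\"ahler structure.

\item Let $\kappa=(p_1+\ii p_2)^2$. Suppose that $\kappa\ne0$ (that is, $z(\OO_p)$ lies in a regular orbit) or that $p=0$. Then $z$ is a symplectic diffeomorphism from $(S_p,\omega_1)$ onto the orbit $Z_\kappa$.

\item Let $p\neq0$, and use a standard frame to identify $\OO_p$ with the adjoint orbit $\{|a|=r\}$ of $\g$. Then $\OO_p$ is Lagrangian in $S_p$ for $\omega_2$ and $\omega_3$, and complex for $I_1$. The form $\omega_1$ restricts to the symplectic form of the orbit, and $-g$ to its invariant K\"ahler metric.
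\end{enumerate}
\end{thm}

\section{The hyperk\"ahler leaves}

This section proves part (1). We shall use the identities
\begin{equation}\label{eq:cross}
v\wedge w=\ul{[v,w]},\qquad[y_j,y_k]=\Phi\,x_i,\qquad\ip{x_\alpha}{y_\beta}=\Phi\,\delta_{\alpha\beta},
\end{equation}
which are familiar properties of the cross product. Let $V_0=-X$, and let $V_i$ be the vector field whose value at $x$ is that of the generator $\hat x_i$. Explicitly,
\begin{equation}\label{eq:V}
\begin{aligned}
V_0&=(-y_1,-y_2,-y_3),&\qquad V_1&=(0,y_3,-y_2),\\
V_2&=(-y_3,0,y_1),& V_3&=(y_2,-y_1,0).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:key}
On $M_o$ we have $\Phi\,\pi_i=V_0\wedge V_i+V_j\wedge V_k$.
\end{lem}
\pf By cyclic symmetry we may take $i=1$. The $(\alpha,\beta)$ entry of $V\wedge W$ is $V^\alpha\otimes W^\beta-W^\alpha\otimes V^\beta$. Thus \eqref{eq:V} gives
\[
V_0\wedge V_1+V_2\wedge V_3=
\begin{pmatrix}
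y_2\wedge y_3&y_3\wedge y_1&y_1\wedge y_2\\
y_3\wedge y_1&-y_2\wedge y_3&\sum y_i\otimes y_i\\
y_1\wedge y_2&-\sum y_i\otimes y_i&-y_2\wedge y_3
\end{pmatrix}.
\]
By \eqref{eq:cross}, $y_j\wedge y_k=\Phi\,\ul{x_i}$, so this is $\Phi$ times \eqref{eq:pi}. \qed

Let $\Gamma=x^Tx$ be the Gram matrix of $a,b,c$. It is $G$-invariant, and the last identity in \eqref{eq:cross} shows that, on all of $M$,
\begin{equation}\label{eq:gram}
X\Gamma=2\Phi\,\one .
\end{equation}
To prescribe the functions \eqref{eq:cas} is to prescribe $\Gamma$ up to a multiple of $\one$.

\begin{lem}\label{lem:leaf}
The functions \eqref{eq:cas} are independent on $M_o$. Each of their level sets $L$ in $\{\Phi>0\}$ or in $\{\Phi<0\}$ is a connected four-manifold, and $V_0,\dots,V_3$ form a basis of $TL$.
\end{lem}
\pf Polar decomposition identifies each of $\{\pm\Phi>0\}$ with $SO(3)\times P$, where $P$ is the cone of positive definite matrices and $\Gamma$ is the projection to $P$. Hence the functions are independent, and $L$ is the product of $SO(3)$ with a half-line in $P$ parallel to $\one$. The fields $V_1,V_2,V_3$ annihilate $\Gamma$. They are independent, since $a,b,c$ is a basis of $\g$ and $\g$ has no centre. By \eqref{eq:gram}, $V_0$ is tangent to $L$ and independent of them. \qed

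\noindent{\bf Proof of Theorem \ref{thm:main}(1).}
The field $V_0$ does not depend on the frame, and $V_i$ is linear in $n_i$. If a second frame $\F'$ has $n_1'=\sum\nu_in_i$, then $n_2'\wedge n_3'=\sum\nu_i\,n_j\wedge n_k$. So Lemma \ref{lem:key} gives
\begin{equation}\label{eq:lin}
\pi_{\F'}=\textstyle\sum\nu_i\pi_i .
\end{equation}
The $\pi_i$ are $G$-invariant because $A$ is equivariant.

By the two lemmas, $\pi_i$ is tangent to each $L$ and nondegenerate on it. If $\theta^0,\dots,\theta^3$ is the basis dual to the $V_\mu$, its inverse is
\[
\omega_i=-\Phi\,(\theta^0\wedge\theta^i+\theta^j\wedge\theta^k).
\]
Identify $V_0,V_1,V_2,V_3$ with the quaternions $1,\mathbf i,\mathbf j,\mathbf k$, and let $I_1,I_2,I_3$ be left multiplication by $\mathbf i,\mathbf j,\mathbf k$. Then $I_iI_j=I_k$ and $\omega_i=g(I_i\cdot,\cdot)$, where
\[
g=-\Phi\sum_{\mu=0}^3\theta^\mu\otimes\theta^\mu .
\]
This metric is definite. It is independent of the frame, since a change of frame merely rotates $V_1,V_2,V_3$. The stated values of $g$ follow from $X=-V_0$ and $\hat\xi=\Phi^{-1}\sum\ip{\xi}{y_i}V_i$.

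It remains to show that the $\omega_i$ are closed and the $I_i$ integrable. The function $\ip zz=|a|^2-|b|^2+2\ii\ip ab$ is constant on $L$, so $z$ maps $L$ into one orbit $Z_\kappa$. From \eqref{eq:V},
\[
dz(V_0)=-(y_1+\ii y_2),\quad dz(V_3)=\ii\,dz(V_0),\qquad
dz(V_1)=\ii y_3,\quad dz(V_2)=\ii\,dz(V_1).
\]
Since the $y_i$ are independent, $dz$ is injective on $TL$. As $Z_\kappa$ has real dimension four, $z:L\to Z_\kappa$ is a local diffeomorphism. Because $V_3=I_3V_0$ and $V_2=I_3V_1$, the structure $I_3$ is the pullback of the complex structure of $Z_\kappa$. By \eqref{eq:LP}, $\omega_1$ is the pullback of its symplectic form. Thus $I_3$ is integrable and $\omega_1$ is closed, and permuting the frame cyclically gives the other cases.

Consequently every $\pi_\F$ is Poisson, with the manifolds $L$ as its leaves. These are the orbits of $\R\times\g$, since $X$ and the $\hat\xi$ span $TL$. By \eqref{eq:lin} every linear combination of the $\pi_i$ is Poisson, so all their Schouten brackets vanish. \qed

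\section{Nahm's equations and the orbits of $\slc$}

We now prove parts (2)--(4). The first lemma describes $S_p$ by equations, and the second solves them.

\begin{lem}\label{lem:S}
A nonzero point $x$ lies in $S_p$ if and only if
\begin{equation}\label{eq:S}
\Phi\ge0\quad\text{and}\quad\Gamma=pp^T+s\one\ \text{ for some }s\in\R .
\end{equation}
The set $S_p\setminus\OO_p$ is a leaf of $M_o$, and it is open and dense in $S_p$. The restriction of $A$ to $S_p$ extends smoothly to a neighbourhood of $S_p$ in $M$.
\end{lem}
\pf Along a trajectory $\Phi$ is nondecreasing, and by \eqref{eq:gram} $\Gamma$ changes only by multiples of $\one$. On $\OO_p$ we have $\Phi=0$ and $\Gamma=pp^T$. So \eqref{eq:S} is necessary.

Conversely, in a standard frame the nonzero solutions of \eqref{eq:S} are the points
\[
(\rho e_1,\lambda e_2,\lambda e_3),\qquad\lambda\ge0,\quad\rho=\sqrt{r^2+\lambda^2}>0,
\]
with $(e_1,e_2,e_3)$ a positively oriented orthonormal basis of $\g$. Those with $\lambda=0$ lie in $\OO_p$. Those with $\lambda>0$ form a dense open subset, which is a leaf by Lemma \ref{lem:leaf}. With the $e_i$ held fixed, Nahm's equations become $\dot\rho=\lambda^2$, $\dot\lambda=\rho\lambda$. For $t<0$ they have the solution
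\[
\rho=r\coth(r|t|),\qquad\lambda=r/\sinh(r|t|),
\]
to be read as $\rho=\lambda=1/|t|$ if $r=0$. It passes through every $\lambda>0$, and the trajectory tends to $(re_1,0,0)\in\OO_p$ as $t\to-\infty$. So \eqref{eq:S} is sufficient.

Finally, in the same frame the definition of $A$ gives, both for $\lambda>0$ and for $\lambda=0$,
\[
A=\frac{\lambda^2}{\rho}\,e_1\otimes e_1+\rho\,(e_2\otimes e_2+e_3\otimes e_3)
=|a|\,\one-\frac{r^2}{|a|^3}\,a\otimes a .
\]
The last expression is smooth where $a\neq0$. \qed

\begin{lem}\label{lem:graph}
Suppose that $\kappa=(p_1+\ii p_2)^2\neq0$ or that $p=0$. Then $S_p$ is the graph of the smooth map $Z_\kappa\to\g$, $a+\ii b\mapsto c$, given by
\begin{equation}\label{eq:c}
c=\frac{p_3(p_1a+p_2b)+\sqrt{m+p_3^2}\;[a,b]}{m},\qquad
m=\tfrac12\bigl(|a|^2+|b|^2+p_1^2+p_2^2\bigr).
\end{equation}
\end{lem}
\pf The conditions in \eqref{eq:S} that do not involve $c$ are
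\[
|a|^2=p_1^2+s,\qquad|b|^2=p_2^2+s,\qquad\ip ab=p_1p_2 .
\]
They hold for some $s$ exactly when $\ip zz=\kappa$. Also $z\ne0$ on $S_p$, for $z=0$ would force $\kappa=0$, hence $p=0$, $s=0$ and $x=0$. Thus $z(S_p)\subset Z_\kappa$.

Now fix $a+\ii b\in Z_\kappa$. Then $m=s+p_1^2+p_2^2>0$ and $|[a,b]|^2=sm$. The vector $c_0=p_3(p_1a+p_2b)/m$ satisfies
\[
\ip a{c_0}=p_1p_3,\qquad\ip b{c_0}=p_2p_3,\qquad|c_0|^2=p_3^2(m-s)/m .
\]
Writing $c=c_0+v$, the remaining conditions in \eqref{eq:S} therefore become
\[
v\perp a,b,\qquad|v|^2=s(m+p_3^2)/m,\qquad\ip v{[a,b]}\ge0 .
\]
Whether $s>0$ or $s=0$, their only solution is $v=m^{-1}\sqrt{m+p_3^2}\,[a,b]$. \qed

For $p=0$, formula \eqref{eq:c} reduces to Xu's observation that $c=[a,b]/|a|$ on $S_0$.

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}(2) and (3).}
Every $p$ satisfies the hypothesis of Lemma \ref{lem:graph} in some frame, so $S_p$ is a four-dimensional submanifold of $M$. By Lemma \ref{lem:S}, each $\pi_\F$ is smooth along $S_p$. It is tangent to $S_p$ and satisfies \eqref{eq:lin} on the dense leaf, hence everywhere on $S_p$.

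Under the hypothesis of (3), Lemma \ref{lem:graph} shows that $z:S_p\to Z_\kappa$ is a diffeomorphism. By \eqref{eq:LP} it carries $\pi_\F$ to the inverse of the symplectic form of $Z_\kappa$. This proves (3).

If $p\neq0$, we can always arrange $(p_1,p_2)\ne(0,0)$ by rotating the frame about $n_1$, which does not change $\pi_\F$. So by (3), \emph{every} $\pi_\F$ is a nondegenerate Poisson tensor on $S_p$. The formulas \eqref{eq:g} then extend $g$ and the $I_i$ smoothly from the dense leaf to $S_p$. The symmetry of $g$, the relations $I_i^2=-1$, $I_iI_j=I_k$, $\omega_i=g(I_i\cdot,\cdot)$ and the vanishing of the Nijenhuis tensors persist by continuity. The extended $g$ is nondegenerate and negative semidefinite, hence negative definite. This proves (2). \qed

\noindent{\bf Proof of Theorem \ref{thm:main}(4).}
The first row of \eqref{eq:pi}, applied to the three cyclic permutations of the frame, says that $\pi_i^\#(dl^i_\xi)=-\hat\xi$. Therefore
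\[
\omega_i(\hat\xi,\hat\eta)=-\ip{x_i}{[\xi,\eta]} .
\]
In a standard frame $x=(a,0,0)$ on $\OO_p$. So $\omega_1$ restricts to the symplectic form of the orbit, while $\omega_2$ and $\omega_3$ restrict to zero. Since $\OO_p$ has dimension two, it is Lagrangian for both. Thus $\omega_2^b$ and $\omega_3^b$ both map $T\OO_p$ onto its annihilator, and $I_1=(\omega_3^b)^{-1}\omega_2^b$ preserves $T\OO_p$. It follows that $-g$ restricts to a $G$-invariant K\"ahler metric on the sphere $\OO_p$, with K\"ahler form $-\omega_1$. An invariant metric on the sphere is determined by its area form, so this is the K\"ahler metric of the orbit. \qed

\noindent{\bf Remark.}
On any leaf with $\Phi>0$ one can choose a frame in which $\Gamma$ is diagonal, so that $x_i=f_ie_i$ with $f_i>0$. Nahm's equations then read $\dot f_i=f_jf_k$, and the metric of Section 3 becomes
\[
-g=f_1f_2f_3\,dt^2+\sum_i\frac{f_jf_k}{f_i}\,\sigma_i^2 ,
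\]
where the $\sigma_i$ are the Maurer--Cartan forms of $SO(3)$. This is the form in which the metrics of \cite{BGPP} appear in \cite{Gi}. For $p\ne0$ the manifold $S_p$ is the Eguchi--Hanson space. Our argument relies on the identities \eqref{eq:cross}, which are special to dimension three, and it does not address Xu's question of existence for other compact Lie algebras.

\end{document}
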